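\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Sharp well-posedness and ill-posedness for the KdV-Burgers equation by the Miura transform}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.5cm
\noindent{\bf Abstract.} We give a short proof of the theorem of Molinet and Vento that the KdV-Burgers equation is analytically well-posed in $H^{-1}(\R)$, with global solutions that are smooth for positive times, and ill-posed in $H^s(\R)$ for $s<-1$. Although the equation is not integrable, the Miura transform turns it into a problem that is solved by the energy bound for the heat equation, H\"older's inequality and the inverse function theorem. No Bourgain space, frequency decomposition or dispersive estimate is needed.

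\section{Introduction and main results}
This paper is concerned with the Cauchy problem, at the lowest possible Sobolev regularity, for the Korteweg-de Vries-Burgers equation
\begin{equation}\label{KdVB}
u_t+u_{xxx}-u_{xx}+uu_x=0,\qquad u(t,x)\in\R,\quad x\in\R,
\end{equation}
a model for long waves subject to both dispersion and damping \cite{OS}. As in \cite{MV1}, we call the problem analytically well-posed in $H^s$ when it has a local solution, unique in some space continuously embedded in $C([0,T];H^s)$, that depends analytically on the initial datum.

Each of the two linear effects has its own threshold. For the viscous Burgers equation, analytic well-posedness holds down to $s=-1/2$ \cite{Dix,Be}. For KdV it holds down to $s=-3/4$ \cite{KPV,Guo,Ki} and no further \cite{CCT}, although integrability provides a continuous flow on $H^{-1}$ \cite{KT,KV}. The two effects together do better than either one. Molinet and Ribaud \cite{MR} solved \eqref{KdVB} by iteration for all $s>-1$. Molinet and Vento then reached $s=-1$ and proved ill-posedness below this index, on the line \cite{MV1} and on the torus \cite{MV2}. The argument of \cite{MV1} takes place in the sum of a Besov-type Bourgain space and a second dyadic space. It requires a special extension of the Duhamel operator to negative times, the Kato smoothing effect, and a bilinear estimate proved case by case in frequency and modulation. We are not aware of another approach to the endpoint.

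Here all of this is replaced by a change of unknown. Let $L=\partial_t+\partial_x^3-\partial_x^2$ and $q=-u/6$, so that \eqref{KdVB} reads
\begin{equation}\label{eq-q}
Lq=3(q^2)_x .
\end{equation}
We look for $q$ in the form $q=r_x+\kappa r+r^2$, with $\kappa$ a large constant. Then \eqref{eq-q} becomes
\begin{equation}\label{eq-r}
(\partial_x+\kappa+2r)\bigl(Lr-6(\kappa r+r^2)r_x\bigr)=2r_x^2 .
\end{equation}
The new datum lies in $L^2$, so parabolic smoothing should give $r_x\in L^2_{t,x}$ and $r\in L^4_tL^\infty_x$. This puts $r^2r_x$ in $L^1_tL^2_x$. The right-hand side of \eqref{eq-r} is created by the dissipation and is only in $L^1_{t,x}$. But it gets integrated once in $x$, which puts it in $L^1_tL^2_x$ as well. Thus every nonlinear term is an admissible source in the $L^2$ energy estimate.

The substitution is Gardner's form \cite{MGK} of the Miura transform \cite{Mi}. It is a familiar tool for rough solutions of KdV itself: see \cite{CCT,KPST} and, closest to our use of it, the $H^{-1}$ theories of Buckmaster and Koch \cite{BK} and of Klaus, Koch and Liu \cite{KKL}, recently complemented by Ouyang \cite{Ou}. The use of a large parameter to make an $H^{-1}$ datum small is taken from this literature and from Killip and Vi\c{s}an \cite{KV}. What we add is the observation that the transform remains effective in the presence of dissipation, because the error it produces is controlled by that same dissipation.

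To state the results, we set
$$
Y_T=C([0,T];H^{-1}(\R))\cap L^2((0,T)\times\R).
$$
Equations are understood in the sense of distributions, with $uu_x=\frac12(u^2)_x$.

\begin{theorem}\label{wellposed}
Let $u_0\in H^{-1}(\R)$.
\begin{enumerate}
\item[(i)] Equation \eqref{KdVB} has a solution $u\in C([0,\infty);H^{-1})\cap C((0,\infty);H^\infty)$ with $u(0)=u_0$.
\item[(ii)] For every $T>0$, it is the only solution with datum $u_0$ in the space $C([0,T];H^{-1})\cap L^\infty_{\rm loc}((0,T];L^2)$.
\item[(iii)] There are $T=T(u_0)>0$ and an absolute constant $R>0$ such that the solution-map is analytic from $\{v_0:\|v_0-u_0\|_{H^{-1}}<R\}$ into $Y_T$, and hence into $C([0,T];H^{-1})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{illposed}
Let $s<-1$ and $t>0$. If $H^{-1}(\R)$ is given the topology of $H^s(\R)$, the flow-map $u_0\mapsto u(t)$ of Theorem \ref{wellposed}, with values in $\D'(\R)$, is not continuous at the origin.
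\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{MV1}, the second being stated there for small $t$. In \cite{MV1} the uniqueness class is the resolution space of that paper. The class in (ii) is a different one. It contains the solutions of \cite{MV1}, since they are smooth for $t>0$, so the two flows coincide.

Apart from elementary inequalities, we use only the analytic inverse function theorem \cite[Chapter 4]{BuT}: an analytic map between Banach spaces whose differential at a point is an isomorphism is, near that point, a diffeomorphism with analytic inverse.

\section{Ill-posedness}\label{sec-ill}
We first deduce Theorem \ref{illposed} from Theorem \ref{wellposed}, whose proof is independent of this section. The scheme is that of Bejenaru and Tao \cite{BT}, applied as in \cite{MR,MV1} to two high frequencies that produce a low one. The second Picard iterate can be computed exactly from the Leibniz formula
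\begin{equation}\label{leibniz}
L(w^2)=2wLw+(3\partial_x-2)(w_x^2),
\end{equation}
which is also the source of \eqref{eq-r}.

Let $S(t)$ be the semi-group of $L$, that is, the Fourier multiplier $e^{it\xi^3-t\xi^2}$. It is a contraction on every $H^s$. Fix $t>0$, and let $q$ be the solution of \eqref{eq-q} with datum $\phi$. As the flow fixes the origin, finitely many applications of Theorem \ref{wellposed} show that $\phi\mapsto q$ is analytic from a neighborhood of $0$ in $H^{-1}$ into $Y_t$. In particular $\|q\|_{Y_t}\lesssim\|\phi\|_{H^{-1}}$ for small $\phi$. Since $L^1\hookrightarrow H^{-1}$, the integral term in Duhamel's formula
$$
q(\tau)=S(\tau)\phi+3\partial_x\int_0^\tau S(\tau-t')q^2(t')\,dt'
$$
is $O(\|\phi\|^2_{H^{-1}})$ in $C([0,t];H^{-2})$. Hence the differential of $\phi\mapsto q$ at the origin is $\phi\mapsto S(\cdot)\phi$. Taylor's formula in $Y_t$ and the Cauchy-Schwarz inequality now give
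$$
\|q-S(\cdot)\phi\|_{Y_t}\lesssim\|\phi\|_{H^{-1}}^2,\qquad
\|q^2-(S(\cdot)\phi)^2\|_{L^1((0,t)\times\R)}\lesssim\|\phi\|_{H^{-1}}^3 .
$$

Take $\phi=\eps h'$, with $h\in H^\infty$ and $\|h\|_{L^2}\le1$, and put $w=S(\cdot)h$. By \eqref{leibniz},
$$
(3\partial_x-2)\int_0^tS(t-t')w_x^2(t')\,dt'=w(t)^2-S(t)(h^2).
$$
Returning to Duhamel's formula, we obtain
\begin{equation}\label{expansion}
(3\partial_x-2)q(t)=\eps(3\partial_x-2)w_x(t)+3\eps^2\partial_x\bigl(w(t)^2-S(t)(h^2)\bigr)+O(\eps^3)
\end{equation}
in $H^{-3}$, uniformly in $h$, for small $\eps>0$.

Now let $\chi$ be a real Schwartz function with $\|\chi\|_{L^2}=1$ and $\widehat\chi$ supported in $[-1,1]$. Choose $h=h_N=\chi\cos(Nx)$, and call $w_N,q_N$ the corresponding $w,q$. As $N\to\infty$,
$$
\|h_N'\|_{H^s}\lesssim N^{1+s}\to0,\qquad \|w_N(t)\|_{L^2}\le e^{-t(N-1)^2}\to0,\qquad h_N^2\rightharpoonup\tfrac12\chi^2\ \text{ in }L^2 .
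$$
The function $\partial_xS(t)(\chi^2)$ is not zero, so its pairing with some $\psi\in C_c^\infty(\R)$ equals $1$. Testing \eqref{expansion} against $\psi$ yields
$$
\limsup_{N\to\infty}\Bigl|\langle(3\partial_x-2)q_N(t),\psi\rangle+\tfrac32\eps^2\Bigr|\le C\eps^3 .
$$
For a fixed small $\eps$, it follows that $q_N(t)$ does not tend to $0$ in $\D'(\R)$, although $q_N(0)\to0$ in $H^s$. This proves Theorem \ref{illposed}.

\section{Resolution space and linear estimates}\label{sec-space}
We write $L^a_TL^b$ for $L^a(0,T;L^b(\R))$ and take $\|f\|_{H^s}=\|(1-\partial_x^2)^{s/2}f\|_{L^2}$. Let $Z_T=L^2\times L^1_TL^2$, with the sum of the two norms. Our resolution space $W_T$ consists of the functions
\begin{equation}\label{duhamel}
r(t)=S(t)\rho+\int_0^tS(t-t')f(t')\,dt',\qquad (\rho,f)\in Z_T .
\end{equation}
Such a function belongs to $C([0,T];L^2)$ and satisfies $r(0)=\rho$ and $Lr=f$. We set
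$$
\|r\|_{W_T}=\|r(0)\|_{L^2}+\|Lr\|_{L^1_TL^2},
$$
so that $\Lambda:r\mapsto(r(0),Lr)$ is an isometry of $W_T$ onto $Z_T$. Smooth functions are dense in $W_T$, as one sees by taking test functions for $\rho$ and $f$. (A dyadic version of this norm forms one component of the space in \cite{MV1}.)

\begin{lemma}\label{lem-W}
For $r\in W_T$ and $0\le t_0<T$, each of the norms
$$
\|r\|_{L^\infty_TL^2},\qquad \|r_x\|_{L^2_TL^2},\qquad \|r\|_{L^4_TL^\infty},\qquad \|r(t_0+\cdot)\|_{W_{T-t_0}}
$$
is at most $\|r\|_{W_T}$.
\end{lemma}
\begin{proof}
By Plancherel's theorem, $\|S(t)\rho\|_{L^2}\le\|\rho\|_{L^2}$ and $\int_0^\infty\|\partial_xS(t)\rho\|_{L^2}^2\,dt=\frac12\|\rho\|_{L^2}^2$. Minkowski's inequality in \eqref{duhamel} gives the first two bounds. The third follows from them and from $\|v\|_{L^\infty}^2\le\|v\|_{L^2}\|v_x\|_{L^2}$. The fourth follows from $\|r(t_0)\|_{L^2}\le\|\rho\|_{L^2}+\|f\|_{L^1_{t_0}L^2}$.
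\end{proof}

For $\kappa\ge1$, let $K=(\partial_x+\kappa)^{-1}$. This is the convolution with $e^{-\kappa x}{\bf 1}_{x>0}$, and its symbol has modulus $(\kappa^2+\xi^2)^{-1/2}$. By Young's inequality and Plancherel's theorem,
\begin{equation}\label{est-K}
\|Kf\|_{L^2}\le\min\bigl(\|f\|_{L^1},\ \|f\|_{H^{-1}},\ \kappa^{-1}\|f\|_{L^2}\bigr),
\end{equation}
and by dominated convergence,
\begin{equation}\label{lim-K}
\lim_{\kappa\to\infty}\|Kf\|_{L^2}=0\qquad\text{for every }f\in H^{-1}.
\end{equation}
Finally, since $\|\xi e^{-t\xi^2}\|_{L^2_\xi}=Ct^{-3/4}$, we have
\begin{equation}\label{est-heat}
\|\partial_xS(t)f\|_{L^2}\lesssim t^{-3/4}\|f\|_{L^1}.
\end{equation}

\section{Multilinear estimate}\label{sec-multi}
Throughout this section $\kappa\ge1$ and $0<T\le\kappa^{-4}$. For $r\in W_T$ we define
$$
M(r)=r_x+\kappa r+r^2,\qquad P(r)=Lr-6(\kappa r+r^2)r_x,
$$
and $\Psi=(\Psi_1,\Psi_2)$ by
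$$
\Psi_1(r)=r(0)+K\bigl(r(0)^2\bigr),\qquad \Psi_2(r)=P(r)+2K\bigl(rP(r)-r_x^2\bigr).
$$
The next proposition contains all the nonlinear estimates needed to construct the solution.

\begin{proposition}\label{prop-multi}
The maps $M:W_T\to Y_T$ and $\Psi:W_T\to Z_T$ are continuous polynomials, and
\begin{equation}\label{est-Psi}
\|\Psi'(r)-\Lambda\|_{W_T\to Z_T}\le\tfrac12\qquad\text{whenever }\|r\|_{W_T}\le\tfrac1{50}.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{lem-W}, the linear part of $M$ is bounded from $W_T$ into $Y_T$. The product of two elements of $W_T$ is bounded in $C([0,T];L^1)\hookrightarrow C([0,T];H^{-1})$ and in $L^4_TL^2\hookrightarrow L^2_TL^2$. This settles the case of $M$.

Let $a,b,c$ be in the unit ball of $W_T$ and $f\in L^1_TL^2$. H\"older's inequality, Lemma \ref{lem-W} and \eqref{est-K} give
\begin{align*}
\kappa\|ab_x\|_{L^1_TL^2}&\le\kappa T^{1/4}\|a\|_{L^4_TL^\infty}\|b_x\|_{L^2_TL^2}\le1,\\
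\|abc_x\|_{L^1_TL^2}&\le\|a\|_{L^4_TL^\infty}\|b\|_{L^4_TL^\infty}\|c_x\|_{L^2_TL^2}\le1,\\
\|K(a_xb_x)\|_{L^1_TL^2}&\le\|a_x\|_{L^2_TL^2}\|b_x\|_{L^2_TL^2}\le1,\\
\|K(af)\|_{L^1_TL^2}&\le\|a\|_{L^\infty_TL^2}\|f\|_{L^1_TL^2}\le\|f\|_{L^1_TL^2},\\
\|K(a(0)b(0))\|_{L^2}&\le\|a(0)\|_{L^2}\|b(0)\|_{L^2}\le1 .
\end{align*}
Expanding $\Psi$, we find $\Psi=\Lambda+\Psi^{(2)}+\Psi^{(3)}+\Psi^{(4)}$, where
\begin{align*}
\Psi^{(2)}(r)&=\bigl(K(r(0)^2),\ -6\kappa rr_x+2K(rLr)-2K(r_x^2)\bigr),\\
\Psi^{(3)}(r)&=\bigl(0,\ -6r^2r_x-12K(r\cdot\kappa rr_x)\bigr),\\
\Psi^{(4)}(r)&=\bigl(0,\ -12K(r\cdot r^2r_x)\bigr).
\end{align*}
By the five bounds above, these terms come from multilinear maps of norms at most $11$, $18$ and $12$. For $\|r\|_{W_T}\le\delta$ we thus have $\|\Psi'(r)-\Lambda\|\le22\delta+54\delta^2+48\delta^3$, which is less than $1/2$ when $\delta=1/50$.
\end{proof}

\begin{lemma}\label{lem-miura}
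Let $r\in W_T$ and $\phi\in H^{-1}$. Then $q=M(r)$ solves \eqref{eq-q} with $q(0)=\phi$ if and only if $\Psi(r)=(K\phi,0)$.
\end{lemma}
\begin{proof}
Clearly $q(0)=(\partial_x+\kappa)\Psi_1(r)$. As $\partial_x+\kappa$ is injective on $L^2$, it suffices to show that
\begin{equation}\label{miura}
Lq-3(q^2)_x=(\partial_x+\kappa)\Psi_2(r).
\end{equation}
By Proposition \ref{prop-multi}, both sides are continuous functions of $r\in W_T$ with values in $\D'((0,T)\times\R)$. We may therefore assume that $r$ is smooth. Write $q=r_x+g$ with $g=\kappa r+r^2$. Using \eqref{leibniz} in the first line below and $g_x=(\kappa+2r)r_x$ in the second, we get
\begin{align*}
Lq&=3(r_x^2)_x+(\partial_x+\kappa+2r)Lr-2r_x^2,\\
3(q^2)_x&=3(r_x^2)_x+6(gr_x)_x+6gg_x=3(r_x^2)_x+(\partial_x+\kappa+2r)(6gr_x).
\end{align*}
The singular term $3(r_x^2)_x$ cancels in the difference, leaving $(\partial_x+\kappa+2r)P(r)-2r_x^2$. This is the right-hand side of \eqref{miura}.
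\end{proof}

That cancellation is the only place where the dispersive term plays a role in the proof of Theorem \ref{wellposed}.

\section{Well-posedness}\label{sec-well}
We now prove Theorem \ref{wellposed}, working with $q=-u/6$ and $q_0=-u_0/6$.

\subsection{Local existence and analyticity}
Let $\kappa\ge1$ and $0<T\le\kappa^{-4}$, and let $B_T$ be the open ball of radius $1/50$ about $0$ in $W_T$. Recall that $\Lambda$ is an isometric isomorphism. By \eqref{est-Psi}, $\Psi$ is injective on $B_T$ and its differential is invertible at every point of $B_T$. Hence $\Psi(B_T)$ is open and $\Psi^{-1}:\Psi(B_T)\to B_T$ is analytic. Moreover $\Psi(B_T)$ contains every $z$ with $\|z\|_{Z_T}<1/100$. Indeed, by \eqref{est-Psi} again, $r\mapsto r-\Lambda^{-1}(\Psi(r)-z)$ is a contraction of the closed ball of radius $2\|z\|_{Z_T}$ about $0$.

Consequently the set
\begin{equation}\label{def-U}
U_{\kappa,T}=\{\phi\in H^{-1}:(K\phi,0)\in\Psi(B_T)\}\ \supset\ \{\phi\in H^{-1}:\|K\phi\|_{L^2}<\tfrac1{100}\}
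\end{equation}
is open in $H^{-1}$, and the map
$$
\Phi_{\kappa,T}:U_{\kappa,T}\to Y_T,\qquad \Phi_{\kappa,T}(\phi)=M\bigl(\Psi^{-1}(K\phi,0)\bigr),
$$
is analytic. By Lemma \ref{lem-miura}, $\Phi_{\kappa,T}(\phi)$ solves \eqref{eq-q} with datum $\phi$.

Given $q_0\in H^{-1}$, use \eqref{lim-K} to choose $\kappa$ with $\|Kq_0\|_{L^2}<1/200$, and take $T=\kappa^{-4}$. By \eqref{est-K}, $U_{\kappa,T}$ contains the ball of $H^{-1}$ with center $q_0$ and radius $1/200$. This gives (iii), once we know that the solutions $\Phi_{\kappa,T}(\phi)$ satisfy (i) and (ii).

\subsection{Smoothing and global existence}
Let $\phi\in U_{\kappa,T}$, $r=\Psi^{-1}(K\phi,0)$ and $q=M(r)$. We claim that for every integer $k\ge1$,
\begin{equation}\label{persist}
\phi\in H^{k-1}\quad\Longrightarrow\quad q\in C([0,T];H^{k-1})\cap L^2(0,T;H^k).
\end{equation}
This follows from translation invariance, by the parameter trick of Angenent \cite{An}. The translations $\tau_yf=f(\cdot+y)$ in $x$ preserve $B_T$ and commute with $K$, $M$ and $\Psi$. So they preserve $U_{\kappa,T}$, and $\tau_yq=\Phi_{\kappa,T}(\tau_y\phi)$. If $\phi\in H^{k-1}$, the curve $y\mapsto\tau_y\phi$ is of class $C^k$ in $H^{-1}$, and therefore $y\mapsto\tau_yq$ is of class $C^k$ in $Y_T$. Its derivatives at $y=0$ are the distributions $\partial_x^jq$. Thus $\partial_x^jq\in Y_T$ for $j\le k$, which is \eqref{persist}.

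The construction can be restarted at any $t_0\in(0,T)$. Indeed $r(t_0+\cdot)\in B_{T-t_0}$ by Lemma \ref{lem-W}, so Lemma \ref{lem-miura} gives $q(t_0)\in U_{\kappa,T-t_0}$ and $q(t_0+\cdot)=\Phi_{\kappa,T-t_0}(q(t_0))$. Suppose that, for some $k\ge0$, we have $q\in L^2(\sigma,T;H^k)$ for all $\sigma\in(0,T)$. This is true for $k=0$. Then $q(t_0)\in H^k$ for arbitrarily small $t_0>0$, and \eqref{persist} yields $q\in C([t_0,T];H^k)\cap L^2(t_0,T;H^{k+1})$. By induction, $q\in C((0,T];H^\infty)$.

For solutions that are continuous in $H^\infty$, integration by parts gives
$$
\frac{d}{dt}\|q\|_{L^2}^2=-2\|q_x\|_{L^2}^2\le0 .
$$
Put $\kappa_1=1+100\|q(T)\|_{L^2}$ and $T_1=\kappa_1^{-4}$. By \eqref{est-K} and \eqref{def-U}, $U_{\kappa_1,T_1}$ contains every datum whose $L^2$ norm is at most $\|q(T)\|_{L^2}$. We can thus continue $q$ indefinitely by steps of length $T_1$, and by \eqref{persist} it stays continuous in $H^\infty$. This proves (i).

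\subsection{Uniqueness}
Consider first two solutions $q_1,q_2\in C([a,b];H^{-1})\cap L^\infty(a,b;L^2)$ of \eqref{eq-q} with $q_1(a)=q_2(a)$. Duhamel's formula and \eqref{est-heat} give, for $0<\theta\le b-a$,
$$
\|q_1-q_2\|_{L^\infty(a,a+\theta;L^2)}\lesssim\theta^{1/4}\|q_1+q_2\|_{L^\infty(a,b;L^2)}\|q_1-q_2\|_{L^\infty(a,a+\theta;L^2)} .
$$
Taking $\theta$ small and repeating finitely many times, we get $q_1=q_2$ on $[a,b]$.

To start from $t=0$ we use a device of Brezis \cite{Br}. Let $q$ be the global solution obtained above from $q_0\in U_{\kappa,T}$, and let $\tilde q\in C([0,T'];H^{-1})\cap L^\infty_{\rm loc}((0,T'];L^2)$ be any solution with $\tilde q(0)=q_0$. Choose $\sigma_n\downarrow0$ with $\tilde q(\sigma_n)\in L^2$. For large $n$, $\tilde q(\sigma_n)$ lies in the open set $U_{\kappa,T}$, and $\Phi_{\kappa,T}(\tilde q(\sigma_n))\in C([0,T];L^2)$ by \eqref{persist}. The first step then shows that
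$$
\tilde q(\sigma_n+t)=\Phi_{\kappa,T}(\tilde q(\sigma_n))(t),\qquad 0\le t\le T_2:=\tfrac12\min(T,T').
$$
Letting $n\to\infty$ and using the continuity of $\Phi_{\kappa,T}$, we find $\tilde q=q$ on $[0,T_2]$. The first step extends this to $[T_2,T']$. This proves (ii) and completes the proof of Theorem \ref{wellposed}.

\medskip
\noindent{\bf Remark.} The same proof gives the periodic results of \cite{MV2}. On $\T$ one uses $\|v\|_{L^\infty}^2\lesssim\|v\|_{L^2}\|v\|_{H^1}$ in Lemma \ref{lem-W}, and \eqref{est-K}--\eqref{est-heat} follow from Fourier series. Only the numerical constants change. In Section \ref{sec-ill} one takes $N$ an integer and $\chi$ a multiple of $\cos x$.

\end{document}
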